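\documentclass[a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amstext}
\usepackage[body={15cm,20.5cm}]{geometry}

\begin{document}

\begin{center}

{\Large An Elementary Proof of the Multi-fractal Spectrum\\[1mm] of the Whole-Plane SLE}\\

\vspace{5mm}

Claude. Autonomous unpublished manuscript\\

\vspace{5mm}

Abstract

\end{center}

\begin{quote}
We prove the Loutsenko--Yermolayeva formula for the average integral means spectrum of the unbounded whole-plane SLE$_\kappa$, for all $\kappa\ge0$ and all real moments. The proof uses It\^o's formula, Koebe's distortion theorem, and the sum and the difference of two power functions.
\end{quote}

\section{Introduction}

The Schramm-Loewner evolution is one of the few random fractals whose harmonic measure can be analysed exactly. For its unbounded whole-plane version, Loutsenko and Yermolayeva \cite{LY} derived the average integral means spectrum along a countable family of curves in the plane of parameters, and conjectured that the same formula holds off these curves. This article gives a short proof of the formula for all values of the parameters. We begin with the definitions and the statement.

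Let $B(t)$ be a Brownian motion with $B(0)=0$ and $\langle B(t)^2\rangle=\kappa t$, where angle brackets stand for expectation. The interior (unbounded) whole-plane SLE$_\kappa$ is the family of univalent maps of the disc $|w|<1$ satisfying
\begin{equation}
\frac{\partial \mathcal{F}(w,t)}{\partial t}=-w\,\mathcal{F}'(w,t)\,\frac{w+e^{\mathrm{i}B(t)}}{w-e^{\mathrm{i}B(t)}},\qquad \mathcal{F}(w,t)=e^t\left(w+O(w^2)\right),\quad t\ge0 .
\label{loewner}
\end{equation}
Primes denote derivatives in $w$. For real $q$, the average integral means spectrum is
\begin{equation}
\beta(q)=\lim_{r\to1-}\frac{\log I(r)}{-\log(1-r)},\qquad
I(r)=\int_{-\pi}^{\pi}\rho(re^{\mathrm{i}\varphi})\,d\varphi,\qquad
\rho(w)=\langle|\mathcal{F}'(w,0)|^q\rangle .
\label{beta}
\end{equation}
Nothing is lost by working at time $0$. Indeed, the family $e^{-t-\mathrm{i}B(t)}\mathcal{F}(we^{\mathrm{i}B(t)},t+\cdot)$ solves (\ref{loewner}) with the Brownian motion $B(t+\cdot)-B(t)$, and its integral means differ from those of $\mathcal{F}(w,t+\cdot)$ only by the factor $e^{-qt}$.

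\medskip

\noindent\textbf{Theorem.} \emph{For every $\kappa\ge0$ and every real $q$ the limit (\ref{beta}) exists, and
\begin{equation}
\beta(q)=\left\{\begin{array}{ll}
\frac{\kappa}{2}\gamma(q)^2-2\gamma(q)-1, & \quad q\le-1-\frac{3\kappa}{8},\\[1mm]
\frac{\kappa}{2}\gamma(q)^2, & \quad -1-\frac{3\kappa}{8}\le q\le Q,\\[1mm]
3q-\frac12-\frac12\sqrt{1+2\kappa q}, & \quad q\ge Q,
\end{array}\right.
\label{result}
\end{equation}
where
\begin{equation}
\gamma(q)=\frac{\kappa+4-\sqrt{(\kappa+4)^2-8\kappa q}}{2\kappa},\qquad
Q=\frac{\kappa^2+8\kappa+12-2\sqrt{2\kappa^2+16\kappa+36}}{16\kappa}.
\label{gammaQ}
\end{equation}
At $\kappa=0$ these are understood as limits: $\gamma(q)=q/2$ and $Q=1/3$.}

\medskip

The case $\kappa=0$ is explicit. Here $\mathcal{F}=e^tw/(1+w)^2$, so $\rho=|1-w|^q|1+w|^{-3q}$. Integrating near $w=1$ and near $w=-1$ gives $\beta=\max(-q-1,\,0,\,3q-1)$, which is (\ref{result}). From now on $\kappa>0$.

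The middle line of (\ref{result}) was predicted by Duplantier \cite{D} and the first line by Hastings \cite{H}. Beliaev and Smirnov \cite{BS} treated the bounded version rigorously by comparing the moments with sub- and supersolutions of a parabolic equation. Their analysis was completed in \cite{BDZ}. For the unbounded version, Duplantier, Nguyen, Nguyen and Zinsmeister \cite{DNNZ} (see also \cite{DHLZ}) obtained (\ref{result}) for $q\le\min(1+\kappa/2,q_\kappa)$ and at $q=q_\kappa$, where $q_\kappa=(2+\kappa)(6+\kappa)/(8\kappa)$. They also proved the upper bound for $q>q_\kappa$. Ho \cite{Ho} extended the equality to all $q\le q_\kappa$. For $q>q_\kappa$ we know of no earlier proof of the lower bound off the curves of \cite{LY}. The comparison functions in this line of work are built from hypergeometric solutions of a boundary equation, whose signs and singularities have to be followed through several ranges of $q$.

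We keep the comparison idea of \cite{BS}, in the reverse-flow martingale form that goes back to Rohde and Schramm \cite{RS}. The action (\ref{identity}) of the operator on a power function, and the symmetry of the polynomial $b$ appearing there, are known from \cite{DNNZ,DHLZ}. Sums of a hypergeometric solution and a power function were used in \cite{BDZ}, and a difference of two exponentials is a classical subsolution in the theory of KPP travelling waves. What we add is the observation that the boundary equation need not be solved: two power functions, with exponents chosen as in (\ref{choice}), give both bounds for every $q$. No result of the papers just mentioned is assumed below.

\section{Moments of the derivative}

In this section we reduce estimates of $\rho$ to differential inequalities. For $w=re^{\mathrm{i}\varphi}$ in the unit disc put
$$
u=|1-w|^2,\qquad v=1-r^2,\qquad S=\frac{(u+v)^2}{u}=u+2v+\frac{v^2}{u},
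$$
and define the operator
\begin{equation}
\Lambda=\frac{\kappa}{2}\,u\,\frac{\partial^2}{\partial\varphi^2}-u_\varphi\frac{\partial}{\partial\varphi}-v\,r\frac{\partial}{\partial r}+q\,(2+2u-S),\qquad u_\varphi=2r\sin\varphi .
\label{Lambda}
\end{equation}
The letter $c$ denotes positive constants that do not depend on $w$ and may change from line to line. We write $f\asymp g$ if $f/g$ lies between two such constants.

\medskip

\noindent\textbf{Comparison principle.} \emph{Let $0<r_0<1$, and let $\psi$ be a smooth real function on the annulus $r_0\le|w|<1$. Then, on this annulus,
\begin{equation}
\psi>0\ \mbox{ and }\ \Lambda\psi\le0\quad\Longrightarrow\quad\rho\le c\,\psi,
\label{upper}
\end{equation}
\begin{equation}
\Lambda\psi\ge0\quad\Longrightarrow\quad\rho\ge c\,\psi .
\label{lower}
\end{equation}
In (\ref{lower}) the function $\psi$ is allowed to change sign.}

\medskip

To prove this, consider the characteristics of (\ref{loewner}),
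$$
\frac{\partial h_t}{\partial t}=h_t\,\frac{h_t+e^{\mathrm{i}B(t)}}{h_t-e^{\mathrm{i}B(t)}},\qquad h_0(w)=w .
$$
Fix $w$ in the annulus and set $Z_t=e^{-\mathrm{i}B(t)}h_t(w)$ and $D_t=|e^th_t'(w)|^q$. We use the elementary identities
$$
\frac{1+w}{1-w}=\frac{v+\mathrm{i}u_\varphi}{u},\qquad
\mathrm{Re}\,\frac{1}{1-w}=\frac{u+v}{2u},\qquad
2\,\mathrm{Re}\,\frac{1}{(1-w)^2}=\frac{S-2}{u}.
$$
Differentiating the flow in $w$ gives $\partial_t\log h_t'=1-2(1-Z_t)^{-2}$. Therefore, with $u,v,S$ evaluated at $Z_t$,
\begin{equation}
d\log|Z_t|=-\frac{v}{u}\,dt,\qquad
d\arg Z_t=-\frac{u_\varphi}{u}\,dt-dB,\qquad
d\log D_t=\frac{q\,(2+2u-S)}{u}\,dt .
\label{sde}
\end{equation}
In particular $|Z_t|$ decreases, and $v/u\ge(1-|w|)/(1+|w|)$ along the flow. So $|Z_t|$ reaches $r_0$ at a bounded stopping time $\tau$. Until then $Z_t$ stays in the compact set $r_0\le|z|\le|w|$ and $D_t$ is bounded. By (\ref{sde}) and It\^o's formula,
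$$
d\bigl(D_t\psi(Z_t)\bigr)=D_t\,\frac{\Lambda\psi}{u}(Z_t)\,dt-D_t\,\psi_\varphi(Z_t)\,dB ,
$$
and the stochastic integral up to $\tau$ has mean zero. Hence
\begin{equation}
\langle D_\tau\psi(Z_\tau)\rangle\le\psi(w)\ \mbox{ if }\ \Lambda\psi\le0,\qquad\quad
\langle D_\tau\psi(Z_\tau)\rangle\ge\psi(w)\ \mbox{ if }\ \Lambda\psi\ge0 .
\label{stopping}
\end{equation}

On the other hand, (\ref{loewner}) says that $\mathcal{F}(h_t(w),t)$ does not depend on $t$. Differentiating in $w$, and then putting $t=\tau$, we get
$$
|\mathcal{F}'(w,0)|^q=D_\tau\,\bigl|e^{-\tau}\mathcal{F}'(h_\tau(w),\tau)\bigr|^q,\qquad|h_\tau(w)|=r_0 .
$$
Koebe's distortion theorem \cite[Chapter 1]{P} states that a univalent function $g(z)=z+O(z^2)$ in the unit disc satisfies
$$
\frac{1-|z|}{(1+|z|)^3}\le|g'(z)|\le\frac{1+|z|}{(1-|z|)^3}.
$$
Applying it to $g=e^{-\tau}\mathcal{F}(\cdot,\tau)$ for each sample path, we obtain $\rho(w)\asymp\langle D_\tau\rangle$. Finally, $\psi$ is bounded on the circle $|z|=r_0$, and in case (\ref{upper}) it has a positive minimum there. So (\ref{upper}) and (\ref{lower}) follow from (\ref{stopping}).

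\section{Approximate Solutions and their Exponents}

We now apply $\Lambda$ to a power function $\psi=u^xv^{-s}$. From $r^2=1-v$ and $2r\cos\varphi=2-u-v$ we have
$$
u_\varphi^2=u(4-S),\qquad u_{\varphi\varphi}=2-u-v,\qquad ru_r=u-v,\qquad rv_r=-2(1-v),
$$
and so
$$
\frac{\Lambda\psi}{\psi}=\Bigl(\frac{\kappa}{2}x(x-1)-x\Bigr)(4-S)+\frac{\kappa}{2}x(2-u-v)-x\,\frac{v(u-v)}{u}-2s(1-v)+q(2+2u-S).
$$
Collecting the coefficients of $1$, $u$, $v^2/u$ and $v$ gives
\begin{equation}
\frac{\Lambda\psi}{\psi}=2\bigl(b(x)-s\bigr)+A(x)\,u+C(x)\,\frac{v^2}{u}+\bigl(2s-2b(x)-A(x)-C(x)\bigr)v,
\label{identity}
\end{equation}
where, with $k=2+\kappa/2$,
$$
b(x)=\kappa x^2-kx+q,\qquad A(x)=q+x-\frac{\kappa}{2}x^2,\qquad C(x)=kx-\frac{\kappa}{2}x^2-q .
$$
Note that $u\le4$. Also $v^2/u\le4$, because $v\le2(1-r)\le2|1-w|$.

As $v\to0$, the term with $C$ in (\ref{identity}) matters only very close to $w=1$, and the term with $A$ only away from this point. We therefore use one power function for each of the two regions:
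\begin{equation}
\psi_1=u^{x_1}v^{-s_1},\qquad\psi_2=u^{x_2}v^{-s_2},\qquad 0<s_2-s_1<2(x_2-x_1).
\label{pair}
\end{equation}
With $n=x_2-x_1>0$ and $\theta=(s_2-s_1)/n\in(0,2)$, their ratio is
\begin{equation}
\psi_2/\psi_1=(u/v^\theta)^n .
\label{ratio}
\end{equation}
Splitting at $u=v^{\theta/2}$ and at $u=v^{1+\theta/2}$ respectively, we find
$$
u\,\psi_1\le\left\{\begin{array}{ll}
v^{\theta/2}\psi_1, & u\le v^{\theta/2},\\[1mm]
4v^{n\theta/2}\psi_2, & u\ge v^{\theta/2},
\end{array}\right.
\qquad
\frac{v^2}{u}\,\psi_2\le\left\{\begin{array}{ll}
4v^{n(1-\theta/2)}\psi_1, & u\le v^{1+\theta/2},\\[1mm]
v^{1-\theta/2}\psi_2, & u\ge v^{1+\theta/2}.
\end{array}\right.
$$
Thus $u\psi_1$ and $(v^2/u)\psi_2$ are both $o(\psi_1+\psi_2)$. Here and below, $o(\cdot)$ refers to $v\to0$ and is uniform in $\varphi$. Writing $b_j=b(x_j)$, we deduce from (\ref{identity}) that
\begin{equation}
\begin{aligned}
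\Lambda\psi_1&=\Bigl(2(b_1-s_1)+C(x_1)\,\frac{v^2}{u}\Bigr)\psi_1+o(\psi_1+\psi_2),\\
\Lambda\psi_2&=\Bigl(2(b_2-s_2)+A(x_2)\,u\Bigr)\psi_2+o(\psi_1+\psi_2).
\end{aligned}
\label{key}
\end{equation}
Each power function is left with only one of the two coefficients $A$ and $C$.

It remains to choose $x_1$ and $x_2$. The smaller root of $C$ and the larger root of $A$ are
$$
\gamma(q)=\frac{k-\sqrt{k^2-2\kappa q}}{\kappa},\qquad\delta(q)=\frac{1+\sqrt{1+2\kappa q}}{\kappa}.
$$
The first agrees with (\ref{gammaQ}), and both are strictly increasing in $q$ where they are real. Let $p=\frac12(1+\sqrt{1+2k^2})$ be the positive root of $p^2-p=k^2/2$. Since $k>2$, we have $1<k/2<p<k$. The definition of $Q$ reads $2\kappa Q=k^2/2-p$, so that
$$
k^2-2\kappa Q=p^2,\qquad 1+2\kappa Q=(p-1)^2 .
$$
Hence $\kappa\gamma(Q)=k-p$ and $\kappa\delta(Q)=p$, and therefore
\begin{equation}
0<\gamma(Q)<\delta(Q),\qquad\kappa\bigl(\gamma(Q)+\delta(Q)\bigr)=k .
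\label{transition}
\end{equation}
We take
\begin{equation}
x_1=\gamma\bigl(\min(q,Q)\bigr),\qquad x_2=\delta\bigl(\max(q,Q)\bigr).
\label{choice}
\end{equation}
Then $x_1<x_2$. By (\ref{transition}) and monotonicity, the difference
$$
b_2-b_1=(x_2-x_1)\bigl(\kappa(x_1+x_2)-k\bigr)
$$
has the sign of $q-Q$. Using also $b+C=\frac{\kappa}{2}x^2$ and $b+2A=3q-\frac{\kappa}{2}x$, we obtain
\begin{equation}
\begin{array}{llll}
q\le Q:\quad & C(x_1)=0, & A(x_2)=q-Q\le0,\quad & b_2\le b_1=\frac{\kappa}{2}\gamma(q)^2,\\[2mm]
q\ge Q:\quad & C(x_1)=Q-q\le0,\quad & A(x_2)=0, & b_1\le b_2=3q-\frac12-\frac12\sqrt{1+2\kappa q}.
\end{array}
\label{signs}
\end{equation}
Moreover $\gamma(-1-3\kappa/8)=-1/2$ and $\gamma(Q)>0$, so $x_1\le-1/2$ exactly when $q\le-1-3\kappa/8$. Consequently (\ref{result}) is the same as the single formula
\begin{equation}
\beta=m+\max(0,-2x_1-1),\qquad m=\max(b_1,b_2).
\label{goal}
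\end{equation}

\section{Evaluation of the spectrum}

We prove (\ref{goal}) by applying the comparison principle to $\psi_1+\psi_2$, $\psi_1-\psi_2$ and $\psi_2-\psi_1$. Denote by $\overline\beta$ and $\underline\beta$ the upper and lower limits in (\ref{beta}). Since $v\asymp1-r$, we may replace $1-r$ by $v$ there. For $r\ge1/2$ and $|\varphi|\le\pi$,
\begin{equation}
u=(1-r)^2+4r\sin^2(\varphi/2)\asymp v^2+\varphi^2 .
\label{u}
\end{equation}
Throughout, $0<\epsilon<n$, so each of the three choices of $s_1,s_2$ below satisfies (\ref{pair}). The radius $r_0\ge1/2$ is chosen after $\epsilon$, so close to $1$ that the terms $o(1)$ are smaller than $\epsilon$ in absolute value.

\medskip

\emph{Upper bound for all $q$.} Take $s_1=m+\epsilon$ and $s_2=m+2\epsilon$. By (\ref{signs}), $C(x_1)\le0$ and $A(x_2)\le0$, so (\ref{key}) gives
$$
\Lambda(\psi_1+\psi_2)\le\bigl(-2\epsilon+o(1)\bigr)(\psi_1+\psi_2)\le0 .
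$$
By (\ref{upper}), and since $u^{x_2}\le4^nu^{x_1}$, we have $\rho\le c\,u^{x_1}v^{-m-2\epsilon}$. It follows from (\ref{u}) that
$$
\int_{-\pi}^{\pi}u^{x_1}\,d\varphi\le c\,v^{\min(0,\,2x_1+1)}\log(1/v).
$$
Letting $\epsilon\to0$, we get $\overline\beta\le m+\max(0,-2x_1-1)$.

\medskip

\emph{Lower bound for $q\le Q$.} Here $m=b_1\ge b_2$, $C(x_1)=0$ and $A(x_2)\le0$. Take $s_1=m-\epsilon$ and $s_2=m+\epsilon$. Then $b_1-s_1=\epsilon$ and $b_2-s_2\le-\epsilon$, so (\ref{key}) gives
$$
\Lambda(\psi_1-\psi_2)\ge\bigl(2\epsilon+o(1)\bigr)(\psi_1+\psi_2)\ge0 .
$$
By (\ref{lower}), $\rho\ge c\,(\psi_1-\psi_2)$. Fix $a\in(0,1]$ and let $\epsilon<an$, so that $\theta=2\epsilon/n<2a$. On the arc $v^a\le\varphi\le2v^a$ we have $u\asymp v^{2a}$ by (\ref{u}), and hence $\psi_2=o(\psi_1)$ by (\ref{ratio}). Since $\rho\ge0$, we may keep only this arc in the integral, and for small $v$
$$
I(r)\ge c\,v^{-m+\epsilon+a(2x_1+1)} .
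$$
Letting $\epsilon\to0$ gives $\underline\beta\ge m-a(2x_1+1)$. The supremum over $a\in(0,1]$ is $m+\max(0,-2x_1-1)$.

\medskip

\emph{Lower bound for $q>Q$.} Here $m=b_2>b_1$, $A(x_2)=0$ and $C(x_1)\le0$. Let $3\epsilon\le b_2-b_1$, and take $s_1=m-2\epsilon$ and $s_2=m-\epsilon$. Then $b_2-s_2=\epsilon$ and $b_1-s_1\le-\epsilon$, so (\ref{key}) gives
$$
\Lambda(\psi_2-\psi_1)\ge\bigl(2\epsilon+o(1)\bigr)(\psi_1+\psi_2)\ge0 .
$$
By (\ref{lower}), $\rho\ge c\,(\psi_2-\psi_1)$. On the arc $\pi/2\le\varphi\le\pi$ we have $1\le u\le4$, and hence $\psi_1=o(\psi_2)$ by (\ref{ratio}). Thus $I(r)\ge c\,v^{-m+\epsilon}$ for small $v$, and $\underline\beta\ge m$. Since $x_1=\gamma(Q)>0$, this is the value in (\ref{goal}).

\medskip

The upper and lower limits therefore coincide and are given by (\ref{goal}) for every $q$. The theorem is proved. \hfill$\Box$

\section{Concluding Remarks}

The three lines of (\ref{result}) come from three arcs of the circle: $\varphi\asymp v$ for the first, $\varphi\asymp v^a$ with small $a$ for the second, and $\varphi\asymp1$ for the third. The transition at $Q$ is the point where $\psi_1$ and $\psi_2$ exchange roles, that is, where $b_1=b_2$.

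The equation for moments studied in \cite{LY} is $\Lambda\rho=0$ in our notation. The proof uses neither this equation nor any smoothness of $\rho$, because It\^o's formula is applied only to explicit functions. Special functions are avoided by giving up a factor $v^{\epsilon}$, which absorbs all error terms and does not affect the spectrum. For the same reason the argument does not determine $I(r)$ up to constant factors.

It would be interesting to apply the same pair of functions to the mixed moments of $|\mathcal{F}'|$ and $|\mathcal{F}|$ introduced in \cite{DHLZ}. Their spectrum has an additional linear phase, which we have not considered here.

\end{document}
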